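# Homology of étale groupoids and weighted correspondences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller proved that proper étale correspondences between ample groupoids induce maps in homology. We remove the hypothesis that the groupoids are ample and the hypothesis that the correspondence is étale. A proper correspondence between arbitrary étale groupoids, carrying an invariant family of $d$-dimensional cycles on its source fibres, functorially induces a map of degree $d$ in homology. Conversely, such families classify the natural transfer maps along the correspondence on stably soft coefficient sheaves. As an application, we prove a Pimsner sequence for the homology of the groupoid model of any étale self-correspondence.

## 1. Introduction

### 1.1 Setting

A *space* is a topological space in which every point has a locally compact Hausdorff (LCH) open neighbourhood. The letters $G,H,J$ denote étale groupoids with LCH unit spaces. They need not be Hausdorff, second countable or finite-dimensional.

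Fix a commutative unital ring $k$. A *$G$-sheaf* is an equivariant sheaf of $k$-modules on $G^0$. We write $\mathrm H_n(G;M)$, $n\in\mathbb Z$, for Crainic–Moerdijk homology, recalled in §2. Unadorned tensor products are over $\mathbb Z$.

A *correspondence* $\Omega\colon G\to H$ is a $G$-$H$-bispace with anchors $\rho\colon\Omega\to G^0$ and $\sigma\colon\Omega\to H^0$ whose right action is free and proper. Equivalently [AKM, §2], $Z_\Omega=\Omega/H$ is LCH and is covered by open sets $U$ over which $\Omega\cong U\times_{H^0}H$. The correspondence is *étale* if $\sigma$ is a local homeomorphism. It is *proper* if the induced map $\bar\rho\colon Z_\Omega\to G^0$ is proper.

For an $H$-sheaf $N$, let $N_\Omega$ be the sheaf on $Z_\Omega$ with étale space $\Omega\times_HN$, and put $\operatorname{Ind}_\Omega N=\bar\rho_!N_\Omega$.

### 1.2 Previous results

Miller [M1, Theorem 3.5, Corollary 3.6] treats **ample** groupoids and **étale** correspondences. To a map $M\to\operatorname{Ind}_\Omega N$ he associates a map $\mathrm H_*(G;M)\to\mathrm H_*(H;N)$, and he obtains a functor on proper étale correspondences. To our knowledge this is the most general functoriality theorem of its kind for groupoid homology, and it is the one used in [MS, LM]. The results of [M2] beyond the ample case concern topological K-theory and its derived functors.

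For homomorphisms of groupoids of finite cohomological dimension, Crainic and Moerdijk [CM, §§3–4] construct étale push-forwards, proper pull-backs and integration along oriented manifold fibres. They also prove Morita invariance and base change. In finite dimension, a map for an étale correspondence can be assembled from these operations. Gysin maps for Lie groupoids are constructed in [CK].

A homological analogue of Pimsner's sequence [P] was proved for self-correspondences of **discrete** groupoids by Miller and Steinberg [MS]. Such sequences are also known for classes of Deaconu–Renault groupoids over totally disconnected spaces [FKPS, S2].

### 1.3 New results

Suppose the fibres $\Omega_y=\sigma^{-1}(y)$ have cohomological dimension at most $d$. A *$d$-weight* on $\Omega$ is a family of homomorphisms
$$t_y\colon H^d_c(\Omega_y;\mathbb Z)\to k\qquad(y\in H^0)$$
that is continuous in $y$ and invariant under $G$ and $H$. Precise definitions are in §3 and §4.1. The main examples are these.

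* Every étale correspondence has the *counting weight*, with $d=0$.
* If $\Omega$ and $H^0$ are totally disconnected, a $0$-weight is an invariant continuous family of finitely additive $k$-valued measures on the fibres.
* If $\sigma$ is locally a projection $V\times\mathbb R^d\to V$, an invariant continuous orientation of the fibres is a $d$-weight.

**Theorem A.** *Let $G,H$ be any étale groupoids and let $\Omega\colon G\to H$ be a correspondence with a $d$-weight $t$. Every map of $G$-sheaves $\alpha\colon M\to\operatorname{Ind}_\Omega N$ induces homomorphisms*
$$\mathrm H(\Omega,t,\alpha)\colon\mathrm H_n(G;M)\to\mathrm H_{n+d}(H;N)$$
*with the following properties.*

1. *They depend only on the isomorphism class of $(\Omega,t,\alpha)$ and are additive under disjoint unions. Identity correspondences induce identity maps.*
2. *Let $\Lambda\colon H\to J$ have an $e$-weight $u$, and let $\beta\colon N\to\operatorname{Ind}_\Lambda Q$. Then $\Omega\times_H\Lambda$ has a canonical $(d+e)$-weight $ut$ and coefficient map $\beta\alpha$. This composition is associative and unital up to isomorphism, preserves counting weights, and satisfies*
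$$\mathrm H(\Omega\times_H\Lambda,ut,\beta\alpha)=\mathrm H(\Lambda,u,\beta)\circ\mathrm H(\Omega,t,\alpha).$$
3. *For $k=\mathbb Z$, ample groupoids, and an étale correspondence with its counting weight, they are Miller's maps.*

*In particular, proper weighted correspondences functorially induce maps $\mathrm H_n(G;A)\to\mathrm H_{n+d}(H;A)$ for every $k$-module $A$.*

The next theorem shows that a weight is also necessary. Call a sheaf $S$ *stably soft* if $S\otimes F$ is c-soft for every sheaf $F$. On a totally disconnected LCH space, every sheaf is stably soft. A *transfer of degree $d$* along $\Omega$ is a family of $k$-linear maps
$$\theta\colon\mathrm H_n(G\ltimes Z_\Omega;N_\Omega)\to\mathrm H_{n+d}(H;N),$$
defined for stably soft $H$-sheaves $N$, natural in $N$, and commuting with the connecting maps of short exact sequences of such sheaves.

**Theorem B.** *If the fibres of $\sigma$ have dimension at most $d$, then $d$-weights on $\Omega$ correspond bijectively to transfers of degree $d$ along $\Omega$.*

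For ample $G,H$ and totally disconnected $\Omega$, this classifies all morphisms of $\delta$-functors $\mathrm H_*(G;\operatorname{Ind}_\Omega-)\to\mathrm H_*(H;-)$.

Now let $\Omega\colon G\to G$ be étale. Let $R\subseteq G^0$ be an open invariant set over which $\bar\rho$ is proper. Meyer [Me] constructs a groupoid $\mathcal M_R$ whose $C^*$-algebra is the associated relative Cuntz–Pimsner algebra. We describe it in §6. Let $\iota\colon G|_R\to G$ be the inclusion, and let $\Omega_R=\rho^{-1}(R)$, a proper étale correspondence $G|_R\to G$.

**Theorem C.** *For every such $(G,\Omega,R)$ and every abelian group $A$, there is a long exact sequence*
$$\cdots\to\mathrm H_n(G|_R;A)\xrightarrow{\ \iota_*-\mathrm H(\Omega_R)\ }\mathrm H_n(G;A)\to\mathrm H_n(\mathcal M_R;A)\to\mathrm H_{n-1}(G|_R;A)\to\cdots.$$
*In particular, the Toeplitz groupoid $\mathcal M_\emptyset$ has the same homology as $G$.*

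To our knowledge, Theorem C is new even for ample $G$.

Weights are a homological counterpart of the families of measures in Holkar's topological correspondences [Ho]. Their calculus follows the pattern of bivariant theories [FM]. Section 2 adapts [CM], with proofs because we impose no dimension bound. The proof of Theorem C adapts the discretisation argument of [M1, Example 3.10] to non-discrete spaces.

## 2. Sheaves and homology

"Soft" means c-soft. We use the following standard facts about LCH spaces; see [B, Chapter II] and [KS, Chapters II–III].

* **(F1)** A sheaf $S$ is soft if and only if $H_c^i(U;S)=0$ for all open $U$ and all $i>0$. Softness is local. It passes to locally closed subspaces and to modules over soft sheaves of rings. Compactly supported sections of a soft sheaf extend from closed subsets, and split into finite sums subordinate to any open cover.
* **(F2)** For a continuous map $f$, the functors $R^if_!$ commute with base change, so $(R^if_!F)_y=H^i_c(f^{-1}(y);F)$. There is a Leray spectral sequence with compact supports.
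* **(F3)** Dimension at most $d$ means that $H_c^i$ vanishes on all sheaves for $i>d$. In that case, the truncation $\tau_{\le d}$ of a soft resolution is soft, and torsion-free soft sheaves are stably soft [KS, Lemma 3.1.2].
* **(F4)** Let $X=\varprojlim X_N$ with proper bonding maps. Let $F$ be the direct limit of the pull-backs of a direct system of sheaves $F^N$ on the $X_N$. Then $H_c^*(X;F)=\varinjlim H^*_c(X_N;F^N)$ [B, §II.14].

On a general space $X$, softness and dimension are tested on Hausdorff open subsets. For soft $S$, let $\Gamma_c(X;S)$ be the group of set-theoretic sections of $S$ generated by extensions by zero of compactly supported sections on Hausdorff open sets. By (F1), the generators can be chosen subordinate to any open cover.

For an étale map $f\colon X\to Y$, let $f_\sharp$ be the left adjoint of $f^*$. Its stalks are $(f_\sharp S)_y=\bigoplus_{f(x)=y}S_x$. For soft $S'$ on $Y$, summation over fibres gives a map $f_*\colon\Gamma_c(X;f^*S')\to\Gamma_c(Y;S')$.

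**Lemma 2.1.** *Let $S$ be soft on $X$.*

(a) *For open $U$, the sequence $0\to\Gamma_c(U;S)\to\Gamma_c(X;S)\to\Gamma_c(X\setminus U;S)\to0$ is exact.*

(b) *For an open cover $(U_i)$, the sequence $\bigoplus\Gamma_c(U_i\cap U_j;S)\to\bigoplus\Gamma_c(U_i;S)\to\Gamma_c(X;S)\to0$ is exact.*

(c) *$\Gamma_c$ preserves exactness, and hence quasi-isomorphisms, of bounded below complexes of soft sheaves.*

(d) *If $f\colon X\to Y$ is étale, then $f_\sharp S$ is soft and $\Gamma_c(Y;f_\sharp S)=\Gamma_c(X;S)$.*

*Proof.* (a) Surjectivity follows from (F1). Suppose $s=s_1+\dots+s_n$ vanishes outside $U$, where $s_i$ is compactly supported in a Hausdorff open set $V_i$. The support of $s_n$ is covered by $V_n\cap U$ and the sets $V_n\cap V_i$, $i<n$. Split $s_n$ accordingly. Subtract the first piece from $s$, absorb the others into the $s_i$, and induct on $n$.

(b) If $\sum_{i\le n}s_i=0$ with $s_i\in\Gamma_c(U_i;S)$, then $s_n\in\Gamma_c(\bigcup_{i<n}U_i\cap U_n;S)$ by (a). Split $s_n$ and induct again.

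(c) This holds for LCH spaces. By (b), two open sets give a short exact Mayer–Vietoris sequence. Induction gives the claim for finite unions of Hausdorff open sets, and a direct limit gives it for $X$.

(d) We may assume that $Y$ is LCH. The natural map $\Gamma_c(X;S)\to\Gamma_c(Y;f_\sharp S)$ is injective. It suffices to lift to $\Gamma_c(X;S)$ each compactly supported section of $f_\sharp S$ over a closed set $C$.

Such a section lifts on each member of some finite closed cover of $C$. Suppose $\xi_1,\xi_2$ are lifts over closed sets $C_1,C_2$. By (a) and (b), $\xi_1-\xi_2=\eta_1-\eta_2$ with $\eta_i$ vanishing on $f^{-1}(C_i)$. Then $\xi_1-\eta_1=\xi_2-\eta_2$ is a lift over $C_1\cup C_2$. ∎

Let $\mathcal A_X$ be the Alexander–Spanier complex, so $\mathcal A^j_X$ is the sheafification of $U\mapsto\operatorname{Map}(U^{j+1},\mathbb Z)$. Its terms are torsion-free modules over the flabby sheaf of rings $\mathcal A_X^0$, and are therefore stably soft. The map $\mathbb Z\to\mathcal A_X$ is a homotopy equivalence on stalks. A continuous map $f$ functorially induces $f^*\mathcal A_Y\to\mathcal A_X$, which is an isomorphism if $f$ is étale.

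Auxiliary étale groupoids $L$ may have any space as unit space. Pull sheaves back to the space $L^{(p)}$ of composable $p$-tuples along the last vertex. For a bounded below complex $S$ of soft $L$-sheaves, put
$$C_n(L;S)=\bigoplus_{p-j=n}\Gamma_c(L^{(p)};S^j).$$
The differential is the alternating sum of the face push-forwards, plus $(-1)^p$ times the differential of $S$.

Filtering by $p\ge0$ gives the **column principle**: a map of such double complexes that is a quasi-isomorphism for every $p$ is a quasi-isomorphism of total complexes.

Define $\mathrm H_n(L;M)=H_n\,C(L;M\otimes\mathcal A)$. Any equivariant soft resolution $M\to S$ computes these groups, naturally in $S$, through the quasi-isomorphisms
$$S\to S\otimes\mathcal A\leftarrow M\otimes\mathcal A.\tag{2.1}$$
For $S=M\otimes\mathcal A$ this identification is the identity, since the cup product is a left inverse of both arrows. The definition therefore agrees with [CM] in finite dimension. For ample groupoids we can take $S=M$, which gives the usual bar complex.

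An *étale equivalence* is an étale homomorphism that is an equivalence of the underlying abstract groupoids.

**Lemma 2.2.** *For an étale equivalence $\varphi\colon L\to L'$, the map $\varphi_*\colon C(L;\varphi^*S)\to C(L';S)$ is a quasi-isomorphism.*

*Proof.* First let $L'$ be a space $Y$ and $L=X\times_YX$ for an étale surjection $X\to Y$. If this map has a section, inserting the section contracts the augmented complex. Mayer–Vietoris gives the result over finite unions of open sets admitting sections. A direct limit gives it over $Y$.

In general, consider the bisimplicial space
$$X_{a,b}=\{(\ell;g_0,\dots,g_b)\in L^{(a)}\times L'^{(b+1)}:r(g_0)=\varphi(\text{last vertex of }\ell)\}.$$
Let $U(\varphi)$ be the direct sum total complex of $\Gamma_c(X_{a,b};S^j)$. For fixed $a$, we have the Čech nerve of the étale surjection $X_{a,0}\to L^{(a)}$. For fixed $b$, since $\varphi$ is an equivalence, we have the Čech nerve of the étale surjection $X_{0,b}\to L'^{(b)}$. By the first case and the column principle, both augmentations
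$$C(L;\varphi^*S)\leftarrow U(\varphi)\to C(L';S)$$
are quasi-isomorphisms.

The natural map $U(\varphi)\to U(\mathrm{id}_{L'})$ commutes with the right augmentations, so it is a quasi-isomorphism. Under the left augmentations it covers $\varphi_*$. ∎

In particular, for an étale surjection $X\to Y$ and soft $S$ on $Y$, we have a coequaliser
$$\Gamma_c(X\times_YX;S)\rightrightarrows\Gamma_c(X;S)\to\Gamma_c(Y;S).\tag{2.2}$$

## 3. Integration and pull-back

### 3.1 Weights on continuous maps

Let $f\colon X\to Y$ be continuous, with fibres $X_y$. A *$d$-resolution* for $f$ is a resolution $0\to\mathbb Z_X\to K^0\to\dots\to K^d\to0$ by torsion-free sheaves that are stably soft on each fibre.

One exists exactly when the fibres have dimension at most $d$. Indeed, if they do, $\tau_{\le d}\mathcal A_X$ is one by (F3). Conversely, $F\otimes K$ is a soft resolution of length $d$ of any sheaf $F$ on a fibre. Any two $d$-resolutions $K,K'$ map to a common one, namely $\tau_{\le d}(K\otimes K')$.

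**Lemma 3.1.** *Let $K$ be a $d$-resolution for $f$. If $X,Y$ are LCH, then for all sheaves $F$ on $X$ and $S$ on $Y$,*
$$S\otimes f_!(K^j\otimes F)\cong f_!(f^*S\otimes K^j\otimes F).$$
*For arbitrary spaces, $f^*S\otimes K^j$ is stably soft whenever $S$ is, and $\Gamma_c(X_y;A\otimes K^j)=A\otimes\Gamma_c(X_y;K^j)$ for every abelian group $A$.*

*Proof.* The functor $A\mapsto\Gamma_c(X_y;A\otimes K^j\otimes F)$ preserves direct sums. It is right exact, because $\Gamma_c(X_y;K^j\otimes-)$ is exact. Hence it equals $A\otimes\Gamma_c(X_y;K^j\otimes F)$. This proves the last assertion and, by (F2), the displayed formula.

Stable softness is local, so assume $X,Y$ are LCH. The higher direct images $R^if_!(f^*S\otimes K^j\otimes F)$ vanish by (F2). The zeroth is soft by the displayed formula. Thus $H_c^i(X;f^*S\otimes K^j\otimes F)=0$ for $i>0$. The same argument applies to every open subset of $X$, so (F1) gives softness. ∎

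The group $H^d_c(X_y;\mathbb Z)$ is the cokernel of $\Gamma_c(X_y;K^{d-1})\to\Gamma_c(X_y;K^d)$.

**Definition 3.2.** A *$d$-weight on $f$* is a family of homomorphisms $t_y\colon H_c^d(X_y;\mathbb Z)\to k$ satisfying the following continuity condition. For all Hausdorff open $U\subseteq X$ and $V\subseteq Y$ with $f(U)\subseteq V$, the induced maps $H_c^d(U\cap X_y;\mathbb Z)\to k$ are the stalks of a sheaf map $R^d(f|_U)_!\mathbb Z\to k_V$.

Equivalently, $y\mapsto t_y[\kappa|_{X_y}]$ is locally constant for every local section $\kappa$ of $(f|_U)_!K^d$. Continuity is local on $X$: if the $U_i$ cover $U$, then $\bigoplus(f|_{U_i})_!K^d\to(f|_U)_!K^d$ is surjective on stalks. An étale map has the counting weight, given by summation.

For a stably soft sheaf $S$ of $k$-modules on $Y$, define
$$\int_t\colon\Gamma_c(X;f^*S\otimes K^d)\to\Gamma_c(Y;S)$$
by
$$\Big(\int_t\xi\Big)(y)=\sum_it_y[\kappa_i]\,s_i\quad\text{when}\quad\xi|_{X_y}=\sum_is_i\otimes\kappa_i,\quad s_i\in S_y.\tag{3.1}$$
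The result lies in $\Gamma_c(Y;S)$, because on Hausdorff open sets (3.1) is obtained by applying $\Gamma_c$ to the sheaf map $S\otimes f_!K^d\to S\otimes k\to S$. Integration is natural in $S$ and $K$, and kills the image of $\Gamma_c(X;f^*S\otimes K^{d-1})$.

**Pulling back weights.** Consider maps $f'\colon X'\to Y'$, $a\colon X'\to X$ and $b\colon Y'\to Y$ with $fa=bf'$. Suppose $X'\to X\times_YY'$ is étale. Then $a$ is étale on fibres and $a^*K$ is a $d$-resolution for $f'$. Put $t'_{y'}=t_{b(y')}\circ a_*$.

This is a weight, by (F2) and the locality of continuity. Pulling back is transitive. If $a$ and $b$ are both étale, (3.1) gives
$$b_*\int_{t'}=\int_ta_*.\tag{3.2}$$

**Composing weights.** Let $g\colon Y\to Z$ have an $e$-resolution $K'$ and an $e$-weight $u$. Write $X_z=f^{-1}(Y_z)$. Lemma 3.1, applied to $X_z\to Y_z$, shows that $f^*K'\otimes K$ is a $(d+e)$-resolution for $gf$. Define
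$$(ut)_z[\xi]=\int_u\int_t(1_k\otimes\xi),\qquad\xi\in\Gamma_c(X_z;f^*K'^e\otimes K^d),$$
integrating along $X_z\to Y_z\to\{z\}$.

This formula kills coboundaries. It is independent of $K$ and $K'$, by passage to common resolutions. It is continuous, since on Hausdorff open sets it is induced by
$$(gf)_!(f^*K'^e\otimes K^d)=g_!(K'^e\otimes f_!K^d)\to g_!(K'^e\otimes k)=k\otimes g_!K'^e\to k.$$
We have the Fubini formula
$$\int_{ut}=\int_u\int_t.\tag{3.3}$$
Indeed, at $z$ both sides depend only on the restriction to $X_z$ and are natural in the $k$-module $S_z$. This reduces (3.3) to the definition.

By (3.3), composition is associative. By (3.2), applied on fibres, it commutes with pulling back.

### 3.2 Push-forward for groupoids

A *weight on a homomorphism* $\varphi\colon L\to L'$ is a weight on $\varphi^0\colon L^0\to L'^0$ that is *invariant*: its pull-backs to the arrow map $L\to L'$ along the source maps and along the range maps agree.

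By §3.1, composites of weighted homomorphisms are weighted. So are their base changes $L\times_{L'}L''\to L''$, where the fibre product is strict. Étale homomorphisms will always carry the counting weight.

By invariance, all vertex maps induce the same weight on $\varphi^{(p)}$. Choose an equivariant $d$-resolution $K$, for example $\tau_{\le d}\mathcal A$. Choose also an equivariant stably soft resolution $S$ of an $L'$-sheaf $N$. Then $\varphi^*S\otimes K$ is a stably soft resolution of $\varphi^*N$.

Integrate the components containing $K^d$, and send the other components to zero. By (3.2), this commutes with the face maps. It therefore defines a chain map $C_n(L;\varphi^*S\otimes K)\to C_{n+d}(L';S)$, and hence a map
$$\varphi_*\colon\mathrm H_n(L;\varphi^*N)\to\mathrm H_{n+d}(L';N).$$
Naturality of integration, (2.1) and passage to common $d$-resolutions show that $\varphi_*$ is independent of the choices. For étale $\varphi$, taking $K=\mathbb Z$ recovers summation. By (3.3),
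$$(\psi\varphi)_*=\psi_*\varphi_*.\tag{3.4}$$

### 3.3 Pull-back for groupoids

Let $W$ be an $L$-space whose anchor $\pi$ has Hausdorff preimages of Hausdorff open sets. Let $M$ be an $L$-sheaf and $N$ an $(L\ltimes W)$-sheaf.

Call an equivariant map $\alpha\colon\pi^*M\to N$ *properly supported* if, for every section $s$ of $M$ over a Hausdorff open set $U$, the support of $\alpha(\pi^*s)$ is proper over $U$. This condition is local on $L^0$ and is stable under base change and composition. For LCH spaces, such an $\alpha$ is the same as an equivariant map $M\to\pi_!N$.

Let $S,S'$ be soft resolutions of $M,N$, and let $\tilde\alpha\colon\pi^*S\to S'$ be a properly supported equivariant chain map extending $\alpha$. One such choice is the tensor product of $\alpha$ with $\pi^*\mathcal A_{L^0}\to\mathcal A_W$. Put
$$(\alpha^\#\xi)(\ell,w)=\tilde\alpha_w(\xi(\ell)),\qquad(\ell,w)\in L^{(p)}\times_{L^0}W.$$
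This preserves compact supports on open sets mapped homeomorphically to Hausdorff open subsets of $L^0$. It commutes with face maps, because those of $L\ltimes W$ are base changes of those of $L$. We obtain
$$\alpha^\#\colon\mathrm H_n(L;M)\to\mathrm H_n(L\ltimes W;N).$$
Tensoring $\tilde\alpha$ with $\pi^*\mathcal A_{L^0}\to\mathcal A_W$ and using (2.1) shows independence of the choices. The formula shows that pull-backs compose.

**Lemma 3.3 (base change).** *Let $\varphi\colon L_1\to L$ be weighted. Let $\varphi'\colon L_1\ltimes(L_1^0\times_{L^0}W)\to L\ltimes W$ be its base change, and put $\alpha'=\varphi'^*\alpha$. Then $\alpha^\#\varphi_*=\varphi'_*\alpha'^\#$.*

*Proof.* Compute $\varphi_*$ with $S$ and $K$. Compute $\varphi'_*$ with $S'$ and the pull-back of $K$, taking $S=M\otimes\mathcal A$ and $S'=N\otimes\mathcal A$. Compute $\alpha'^\#$ with $\varphi'^*\tilde\alpha\otimes\mathrm{id}$.

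The fibre of $\varphi'^{(p)}$ over $(\ell,w)$ is the fibre of $\varphi^{(p)}$ over $\ell$, with the same weight. By (3.1), both composites send $\xi$ to the section $(\ell,w)\mapsto\tilde\alpha_w\big((\int\xi)(\ell)\big)$. ∎

## 4. Proof of Theorem A

### 4.1 Construction

Put $B_\Omega=G\ltimes Z_\Omega$. Let $L_\Omega$ be the étale groupoid with unit space $\Omega$ and arrows $(g,\omega,h)\colon\omega\to g\omega h^{-1}$. There are homomorphisms
$$B_\Omega\xleftarrow{\ m_\Omega\ }L_\Omega\xrightarrow{\ q_\Omega\ }H,\qquad m_\Omega(g,\omega,h)=(g,[\omega]),\quad q_\Omega(g,\omega,h)=h.$$
A *$d$-weight on $\Omega$* is, by definition, a $d$-weight on $q_\Omega$.

The map $m_\Omega$ is an étale equivalence, since $\Omega\to Z_\Omega$ is a principal $H$-bundle. Also $m_\Omega^*N_\Omega=q_\Omega^*N$. Using Lemma 2.2, define
$$\mathrm H(\Omega,t,\alpha)=q_{\Omega*}\,m_{\Omega*}^{-1}\,\alpha^\#.$$
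Isomorphism invariance and additivity are immediate. If $\Omega$ is proper, the identity of a constant sheaf $A$ is properly supported, and we use it as $\alpha$.

Suppose $\Omega=Z\times_{H^0}H$ comes from a homomorphism $\varphi\colon G\ltimes Z\to H$. The unit section gives an étale homomorphism $i\colon B_\Omega\to L_\Omega$ with $m_\Omega i=\mathrm{id}$ and $q_\Omega i=\varphi$. Give $\varphi$ the resulting weight. Then (3.4) gives
$$\mathrm H(\Omega,t,\alpha)=\varphi_*\alpha^\#.\tag{4.1}$$
In particular, identity correspondences induce identity maps. This proves (1).

### 4.2 Composition

Let $\Theta=\Omega\times_H\Lambda$ and $E=\Omega\times_{H^0}\Lambda$. Over a trivialising open set $U\subseteq Z_\Omega$, the map $\Theta\to Z_\Theta$ is $U\times_{H^0}\Lambda\to U\times_{H^0}Z_\Lambda$. It is thus a principal $J$-bundle. Since $Z_\Omega$ is Hausdorff, $Z_\Theta$ is LCH. So $\Theta$ is a correspondence.

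The map $\bar\beta=\Omega\times_H\beta$ goes from the pull-back of $N_\Omega$ along $Z_\Theta\to Z_\Omega$ to $Q_\Theta$. Locally it is a base change of $\beta$, so it is properly supported. Define $\beta\alpha$ as its composite with the pull-back of $\alpha$. Then $(\beta\alpha)^\#=\bar\beta^\#\alpha^\#$.

Form the strict fibre products
$$T=L_\Omega\times_HL_\Lambda,\qquad T'=L_\Omega\times_HB_\Lambda.$$
The projections $\mathrm{pr}\colon T\to L_\Lambda$ and $\mathrm{pr}'\colon T'\to B_\Lambda$ carry weights pulled back from $t$. Dividing by the free actions of $H$ or $J$ gives étale equivalences
$$a\colon T'\to B_\Theta,\qquad b\colon T\to T',\qquad c\colon T\to L_\Theta.$$

The homomorphism $q_\Lambda\mathrm{pr}$ has a composite weight $w$, defined on $E\to J^0$. The relation $E\times_\Theta E$ is the open subgroupoid of $T$ given by the middle $H$-action. By invariance, the two pull-backs of $w$ to it agree. Applying (2.2) on fibres shows that $w$ is the pull-back of a unique family $ut$ on $\Theta\to J^0$.

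This family is continuous because continuity is local. It is invariant because equality of weights can be checked after pulling back along the étale surjection $c$.

For three correspondences, both bracketings pull back to the same iterated weight on the triple fibre product. This proves associativity for weights. The unit laws for weights follow from invariance, and counting weights compose to counting weights. On stalks, composition of coefficient maps is ordinary composition, so it too is associative and unital.

By construction, the following are equalities of weighted homomorphisms:
$$m_\Lambda\mathrm{pr}=\mathrm{pr}'b,\qquad ab=m_\Theta c,\qquad q_\Lambda\mathrm{pr}=q_\Theta c.$$
Moreover, $\mathrm{pr}'$ is a base change of $q_\Omega$. Since $\Omega\times_{H^0}Z_\Lambda\cong\Omega\times_{Z_\Omega}Z_\Theta$, the map $a$ is a base change of $m_\Omega$. The maps $\beta$ and $\bar\beta$ have the same pull-back $\beta'$ to $T'$. Lemma 3.3 gives
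$$\beta^\#q_{\Omega*}=\mathrm{pr}'_*\beta'^\#,\qquad\bar\beta^\#m_{\Omega*}=a_*\beta'^\#.$$
Together with (3.4), these identities give
$$\begin{aligned}
q_{\Lambda*}m_{\Lambda*}^{-1}\beta^\#q_{\Omega*}m_{\Omega*}^{-1}\alpha^\#
&=q_{\Lambda*}m_{\Lambda*}^{-1}\mathrm{pr}'_*a_*^{-1}\bar\beta^\#\alpha^\#\\
&=q_{\Lambda*}\mathrm{pr}_*(a_*b_*)^{-1}(\beta\alpha)^\#\\
&=q_{\Theta*}m_{\Theta*}^{-1}(\beta\alpha)^\#.
\end{aligned}$$
This proves (2).

### 4.3 Comparison with Miller's maps

Assume the hypotheses of (3). The functor $N\mapsto\tilde N=\Gamma_c(H^0;N)$ identifies $H$-sheaves with unitary $\mathbb Z[H]$-modules [S1].

For an étale map $X\to H^0$, we have $\mathbb Z[X]\otimes_{\mathbb Z[H^0]}\tilde N=\Gamma_c(X;N)$. This holds for open subsets of $H^0$ and follows in general from Lemma 2.1(b). Apply it to $\Omega$ and to $\Omega\times_{H^0}H=\Omega\times_{Z_\Omega}\Omega$. Then (2.2) gives
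$$\mathbb Z[\Omega]\otimes_{\mathbb Z[H]}\tilde N=\Gamma_c(Z_\Omega;N_\Omega)=\Gamma_c(G^0;\operatorname{Ind}_\Omega N).$$
So our induction functor is Miller's, which is exact.

By [M1, Theorem 3.5], Miller's map is computed from any left acyclic resolutions $P\to\tilde M$ and $P'\to\tilde N$ and any lift $P\to\operatorname{Ind}_\Omega P'$ of $\alpha$. It is induced by the maps of coinvariants
$$P_G\to(\operatorname{Ind}_\Omega P')_G\xrightarrow{\ \sigma_*\otimes\mathrm{id}\ }P'_H.$$
Both his map and ours are obtained from the case $\alpha=\mathrm{id}$ by precomposing with $\mathrm H_*(G;\alpha)$. So assume $\alpha=\mathrm{id}$.

Take $P'$ to be the bar resolution. Take $P$ to be the total bar resolution of $\operatorname{Ind}_\Omega P'$, with the augmentation as lift. The complexes $P_G$ and $P'_H$ are exact functors of $N$. Hence Miller's map is a morphism of $\delta$-functors
$$\mathrm H_*(G;\operatorname{Ind}_\Omega-)\to\mathrm H_*(H;-).$$
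Ours is too, being induced by natural chain maps between exact functors.

In degree zero, both send the class represented by $\xi\in\Gamma_c(\Omega;\sigma^*N)$ to $[\sigma_*\xi]$. For $n\ge1$, present $\tilde N$ as a quotient of a projective module. The resulting connecting map out of $\mathrm H_n(H;N)$ is injective. The two morphisms therefore agree by induction on $n$. ∎

## 5. Proof of Theorem B

Write $Y=H^0$ and $L=L_\Omega$, and fix an equivariant $d$-resolution $K$ for $\sigma$. Using $m_{\Omega*}$, identify the source of a transfer with the homology of $C(L;\sigma^*N\otimes K)$.

A weight $t$ gives a transfer $\theta^t=q_{\Omega*}$, since integration is a natural chain map between exact functors of $N$. Conversely, let $\theta$ be a transfer. The complex $C(L;\sigma^*N\otimes K)$ starts in degree $-d$, where it equals $\Gamma_c(\Omega;\sigma^*N\otimes K^d)$.

**Step 1: induced sheaves.** For a stably soft sheaf $S$ of $k$-modules on $Y$, let $IS=r_\sharp s^*S$, where $r,s$ are the range and source maps of $H$. Left multiplication makes $IS$ an $H$-sheaf. It is stably soft by Lemma 2.1(d), since $IS\otimes F=r_\sharp(s^*S\otimes r^*F)$.

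The units give a sheaf map $\eta\colon S\to IS$. We have $C(H;IS)=C(H\ltimes H;s^*S)$, and the homomorphism $H\ltimes H\to Y$ given by $s$ is an étale equivalence. Hence $\mathrm H_n(H;IS)=0$ for $n\ne0$, and $v\mapsto[\eta v]$ is an isomorphism $\Gamma_c(Y;S)\to\mathrm H_0(H;IS)$.

We can therefore define maps, natural in $S$,
$$\Phi_S\colon\Gamma_c(\Omega;\sigma^*S\otimes K^d)\to\Gamma_c(Y;S),\qquad\theta[\eta\xi]=[\eta\Phi_S\xi].$$
For a stably soft $H$-sheaf $N$, the action gives an equivariant map $\epsilon\colon IN\to N$ with $\epsilon\eta=\mathrm{id}$. Naturality of $\theta$ gives
$$\theta[\xi]=[\Phi_N\xi].\tag{5.1}$$

**Step 2: the family $t$.** Take $S$ to be the skyscraper sheaf with stalk $k$ at $y$. Since $\Phi_S$ kills coboundaries, it defines a homomorphism $t_y\colon H_c^d(\Omega_y;\mathbb Z)\to k$.

For general $S$, apply naturality to the map from $S$ to the skyscraper with stalk $S_y$, and to the maps of skyscrapers given by $k\to S_y$. It follows that $\Phi_S$ is given by formula (3.1).

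**Step 3: continuity.** Let $U\subseteq\Omega$ be Hausdorff and open. Let $\kappa$ be a section of $(\sigma|_U)_!K^d$ over an open neighbourhood $V$ of $y_0$. Take $S=k\otimes\mathcal A_Y^0$, and choose $v\in\Gamma_c(V;S)$ equal to $1$ near $y_0$.

The section $\Phi_S(\sigma^*v\otimes\kappa)$ has germ $t_y[\kappa]\otimes1$ at each $y$ near $y_0$. It agrees with the constant section $t_{y_0}[\kappa]\otimes1$ at $y_0$, and hence on a neighbourhood. Since $k\to S_y$ is injective, $t_y[\kappa]$ is constant near $y_0$.

**Step 4: invariance.** Let $h\in H$, $y=s(h)$ and $\kappa\in\Gamma_c(q_\Omega^{-1}(h);s^*K^d)$. Take $N=IS$, where $S$ is the skyscraper with stalk $k$ at $y$. The stalk $N_z$ has a basis $e_{h'}$ indexed by the arrows $h'\colon y\to z$. The isomorphism $\mathrm H_0(H;N)\cong k$ sends every $[e_{h'}]$ to $1$.

The set $q_\Omega^{-1}(h)$ is open in the closed set $(\sigma s)^{-1}(y)\subseteq L$. Hence $e_y\otimes\kappa$ is a chain of bar degree one. Its two faces are $e_y\otimes s_*\kappa$ and $e_h\otimes r_*\kappa$, and they are homologous. By (5.1) and Step 2,
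$$t_y[s_*\kappa]=t_{r(h)}[r_*\kappa].$$
This is invariance, so $t$ is a weight.

**Step 5: $\theta=\theta^t$.** For stably soft $N$, the groups $\mathrm H_n(H;N)$ vanish for $n<0$. In target degree zero, equality is (5.1).

The sequence $0\to N'\to IN\to N\to0$ splits as a sequence of sheaves on $Y$, so $N'$ is stably soft. For $n\ge1$, its connecting map $\mathrm H_n(H;N)\to\mathrm H_{n-1}(H;N')$ is injective. Equality follows by induction on $n$.

Finally, starting from $\theta^t$, Step 1 gives $\Phi=\int_t$, so Step 2 recovers $t$. ∎

If $G^0$ and $Z_\Omega$ are totally disconnected, pull-back is an isomorphism $C(G;\operatorname{Ind}_\Omega N)\cong C(B_\Omega;N_\Omega)$. This holds over open subsets of $G^{(p)}$ that embed in $G^0$, and hence globally by Lemma 2.1(b). This justifies the sentence following Theorem B.

## 6. Proof of Theorem C

Take $k=\mathbb Z$. All correspondences in this section are étale and have their counting weights.

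### 6.1 The groupoids

Let $\Omega^n$ be the $n$-fold composite of $\Omega$, with $\Omega^0=G$. Put $Z_n=\Omega^n/G$. Deleting the last letter defines $\pi\colon Z_{n+1}\to Z_n$, which is $\bar\rho$ for $n=0$. Let $Z_n^+=Z_n\sqcup\{*\}$ be the one-point compactification.

For $0\le N\le\infty$, consider the sequences $(z_n)$, indexed by the integers $0\le n\le N$, with $z_n\in Z_n^+$ and
$$z_{n+1}\ne*\ \Longrightarrow\ z_n=\pi(z_{n+1}).$$
They form a closed subset of $\prod Z_n^+$. Removing the constant sequence $*$ gives an LCH space $P_N$, the space of paths of length at most $N$. The space $P=P_\infty$ is the inverse limit of the $P_N$ for finite $N$, along proper maps.

The set $P_N^{\ge n}=\{z_n\ne*\}$ is open, and the coordinate map $\tau_n\colon P_N^{\ge n}\to Z_n$ is proper. The paths of length exactly $n$ form a closed subset of $P_N^{\ge n}$, which $\tau_n$ identifies with $Z_n$.

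The groupoid $G$ acts on $P$, and concatenation is a homeomorphism
$$\Omega^n\times_GP\cong P^{\ge n}.\tag{6.1}$$
To see this, take an open set $U\subseteq\Omega^n$ on which $\sigma$ and the quotient map are injective. For every $l$, concatenation with $U$ identifies the part of $Z_l$ over $\sigma(U)$ with the part of $Z_{n+l}$ over $[U]$. It therefore identifies the path spaces of these two towers, which are $\tau_0^{-1}(\sigma U)$ and $\tau_n^{-1}([U])$.

Put $\Omega^*=\bigsqcup_n\Omega^n$ and
$$D=\{(x,x')\in\Omega^*\times\Omega^*:\sigma x=\sigma x'\}/G.$$
This is an étale groupoid with unit space $\bigsqcup Z_n$ and product $[x,x'][x',x'']=[x,x'']$. The inclusion $G=D|_{Z_0}\to D$ is an étale equivalence.

By (6.1), $D$ acts on $W=\bigsqcup_nP^{\ge n}$ with proper anchor $\tau=\bigsqcup\tau_n$. Write the arrows of $D\ltimes W$ as $(x,\xi,x')\colon x'\xi\to x\xi$. The *Toeplitz groupoid* $\mathcal T$ is the quotient of $D\ltimes W$ by the relation generated by
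$$(x,\omega\xi,x')\sim(x\omega,\xi,x'\omega),\qquad\omega\in\Omega.\tag{6.2}$$

The identification (6.2) is a partially defined étale map that respects products and commutes with the source and range maps to $P$. Any two composable classes have composable representatives. Thus $\mathcal T$ is an étale groupoid over $P$, and the quotient map $\psi\colon D\ltimes W\to\mathcal T$ is an étale homomorphism. Its source fibres are
$$\mathcal T_\xi=\varinjlim_{n\le|\xi|}D_{\tau_n\xi},\tag{6.3}$$
where $n$ runs over the non-negative integers not exceeding the length of $\xi$.

Regard $R$ as a set of paths of length zero. It is open in $P$: for compact $C\subseteq R$, the set $\tau_1^{-1}(\bar\rho^{-1}C)$ is compact, and removing it from $\tau_0^{-1}(\operatorname{int}C)$ leaves $\operatorname{int}C$. Let $O$ be the $\mathcal T$-saturation of $R$, which is also open, and put
$$\mathcal M_R=\mathcal T|_{P\setminus O}.$$

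*Comparison with [Me].* Meyer's groupoid is determined up to isomorphism by its actions [Me, §3]. An action on a topological space $Y$ is a $G$-action together with an equivariant open embedding $\Omega\times_GY\to Y$. The image must contain all points over $R$, and the induced map $Y\to Z_1^+$ must be continuous.

Iterating such an action gives open embeddings $\Omega^n\times_GY\to Y$ and maps $Y\to Z_n^+$. These maps are continuous: by induction, the preimage of a compact subset of $Z_{n+1}$ is closed in the preimage of its image in $Z_1$. They define a map $Y\to P\setminus O$, and $[x,\xi,x']$ acts by $x'y\mapsto xy$. Conversely, the arrows $[x,\xi,\sigma x]$ with $x\in G\sqcup\Omega$ recover Meyer's data from an $\mathcal M_R$-action. These constructions are natural and mutually inverse, so $\mathcal M_R$ is Meyer's groupoid.

### 6.2 Homology of the Toeplitz groupoid

**Lemma 6.1.** *Let $F_n$ be sheaves on $Z_n$, with maps $\pi^*F_n\to F_{n+1}$. Extend each $\tau_n^*F_n$ by zero to $P$. Let $F$ be the quotient of their direct sum obtained by identifying, over $P^{\ge n+1}$, each element of the $n$-th summand with its image in the next. Then pull-back and extension by zero give an isomorphism*
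$$\bigoplus_nH_c^*(Z_n;F_n)\cong H_c^*(P;F).$$

*Proof.* For finite $N$, define $F^N$ on $P_N$ in the same way, using $n\le N$. Its restriction to the paths of length $n$ is $F_n$. The composite of pull-back and restriction
$$H_c^*(Z_n;F_n)\to H_c^*(P_N^{\ge n};F^N)\to H_c^*(Z_n;F_n)$$
is the identity. So the long exact sequence of the closed subset $Z_n\subseteq P_N^{\ge n}$ splits, giving
$$H_c^*(P_N^{\ge n};F^N)=H_c^*(Z_n;F_n)\oplus H_c^*(P_N^{\ge n+1};F^N).$$
By descending induction on $n$, the natural map $\bigoplus_{n\le N}H_c^*(Z_n;F_n)\to H_c^*(P_N;F^N)$ is an isomorphism. These maps are compatible as $N$ increases, and $F$ is the direct limit of the pull-backs of the $F^N$. Now apply (F4). ∎

Let $\Xi\colon G\to\mathcal T$ be the proper étale correspondence associated to the restriction $G\ltimes P\to\mathcal T$ of $\psi$. Its bispace is $\mathcal T$, with left anchor $\tau_0\circ r$.

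**Proposition 6.2.** *The map $\mathrm H(\Xi)\colon\mathrm H_*(G;A)\to\mathrm H_*(\mathcal T;A)$ is an isomorphism.*

*Proof.* By (4.1), this map is the composite
$$\mathrm H_*(G;A)\to\mathrm H_*(D;A)\to\mathrm H_*(D\ltimes W;A)\xrightarrow{\ \psi_*\ }\mathrm H_*(\mathcal T;A),$$
where the middle arrow is pull-back along $\tau$. The first arrow is an isomorphism by Lemma 2.2. We show that the composite of the other two is a quasi-isomorphism in each bar degree $p$.

Let $v$ denote the last vertex maps of $D^{(p)}$ and $\mathcal T^{(p)}$. Let $F_n$ be the restriction to $Z_n$ of $v_\sharp A$ for $D^{(p)}$, and let $F=v_\sharp A$ for $\mathcal T^{(p)}$. The identifications (6.2) give maps $\pi^*F_n\to F_{n+1}$.

The fibres of $v$ are $p$-th powers of source fibres, and finite products commute with directed colimits. Hence (6.3) gives
$$F_\xi=\varinjlim_{n\le|\xi|}(F_n)_{\tau_n\xi}.$$
So $\psi$ identifies $F$ with the sheaf of Lemma 6.1. By Lemma 2.1(d), the map in bar degree $p$ is
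$$\bigoplus_n\Gamma_c(Z_n;F_n\otimes\mathcal A)\to\Gamma_c(P;F\otimes\mathcal A).$$
It induces the isomorphism of Lemma 6.1. The column principle finishes the proof. ∎

### 6.3 The exact sequence

By (6.3), $\mathcal T|_R=G|_R$. The inclusion $i\colon G|_R\to\mathcal T$ is therefore an étale equivalence onto $\mathcal T|_O$. Apply Lemma 2.1(a) in every bar degree, noting that a soft resolution restricts to a soft resolution on $P\setminus O$. With Lemma 2.2, this gives an exact sequence
$$\cdots\to\mathrm H_n(G|_R;A)\xrightarrow{\ i_*\ }\mathrm H_n(\mathcal T;A)\to\mathrm H_n(\mathcal M_R;A)\to\mathrm H_{n-1}(G|_R;A)\to\cdots.\tag{6.4}$$

It remains to identify $i_*$. The composite of the correspondence of $\iota$ with $\Xi$ has bispace $r^{-1}(\tau_0^{-1}R)\subseteq\mathcal T$. This is the disjoint union of the open sub-bispaces
$$r^{-1}(R)\qquad\text{and}\qquad r^{-1}\big(\tau_0^{-1}R\cap P^{\ge1}\big).$$
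The first is the correspondence of $i$. The second is isomorphic to $\Omega_R\times_G\Xi$ through
$$[\omega,\gamma]\mapsto[\omega,r(\gamma),\sigma\omega]\,\gamma.$$
Indeed, this map is left equivariant by (6.2), and it is a map of principal $\mathcal T$-bundles covering the homeomorphism (6.1).

Theorem A now gives
$$\mathrm H(\Xi)\,\iota_*=i_*+\mathrm H(\Xi)\,\mathrm H(\Omega_R).$$
Thus $i_*=\mathrm H(\Xi)\circ(\iota_*-\mathrm H(\Omega_R))$. Substituting this into (6.4) and using Proposition 6.2 proves Theorem C. ∎

## 7. Examples

The first two examples show that Theorem A is strictly more general than Miller's theorem even for ample groupoids.

**Invariant measures.** Let a discrete group $\Gamma$ act minimally on a Cantor set $X$, preserving a probability measure $\mu$. Every proper étale correspondence $\Gamma\ltimes X\to\Gamma$ is empty. Indeed, $Z_\Omega$ is discrete and compact, so its image is a finite invariant subset of $X$.

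In contrast, $X\times\Gamma$ is a proper correspondence, and $\mu$ gives it a $0$-weight with $k=\mathbb R$. By (4.1), it acts on chains by integration against $\mu$. It therefore induces a split surjection $\mathrm H_*(\Gamma\ltimes X;\mathbb R)\to\mathrm H_*(\Gamma;\mathbb R)$.

**Maps of non-zero degree.** Let $V$ be a closed connected oriented aspherical $d$-manifold with fundamental group $\Gamma$. Its universal cover $\tilde V$ is a proper correspondence from the trivial group to $\Gamma$, and the orientation is a $d$-weight.

The group $H_c^*(\tilde V;\mathbb Z)$ is $\mathbb Z$, concentrated in degree $d$. By the column principle, $q_{\Omega*}m_{\Omega*}^{-1}\colon H^{-n}(V;\mathbb Z)\to\mathrm H_{n+d}(\Gamma;\mathbb Z)$ is an isomorphism. The correspondence thus sends $1$ in degree zero to a generator of $\mathrm H_d(\Gamma;\mathbb Z)$.

**Topological graphs.** If $G$ is an LCH space $Y$, then $\mathrm H_n(G;A)=H_c^{-n}(Y;A)$, and an étale self-correspondence is a topological graph. Theorem C becomes
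$$\cdots\to H_c^j(R;A)\xrightarrow{\ \iota_*-\sigma_*\rho^*\ }H_c^j(Y;A)\to\mathrm H_{-j}(\mathcal M_R;A)\to H_c^{j+1}(R;A)\to\cdots.$$
For example, take $Y=R=\Omega=\mathbb T$, with $\sigma(z)=z^a$ and $\rho(z)=z^b$ for $a,b\ge2$. Then $\sigma_*\rho^*$ is multiplication by $a$ on $H^0$ and by $b$ on $H^1$. Hence
$$\mathrm H_0(\mathcal M_R;\mathbb Z)=\mathbb Z/(a-1),\qquad\mathrm H_{-1}(\mathcal M_R;\mathbb Z)=\mathbb Z/(b-1),$$
and all other homology groups vanish.

## References

[AKM] C. Antunes, J. Ko, R. Meyer, *The bicategory of groupoid correspondences*, New York J. Math. 28 (2022), 1329–1364.

[B] G. E. Bredon, *Sheaf Theory*, 2nd ed., Springer, 1997.

[CK] P. Carrillo Rouse, Q. Karegar Baneh Kohal, *Gysin maps and wrong way functoriality via geometric deformation groupoids*, arXiv:2605.03584.

[CM] M. Crainic, I. Moerdijk, *A homology theory for étale groupoids*, J. Reine Angew. Math. 521 (2000), 25–46.

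[FKPS] C. Farsi, A. Kumjian, D. Pask, A. Sims, *Ample groupoids: equivalence, homology, and Matui's HK conjecture*, Münster J. Math. 12 (2019), 411–451.

[FM] W. Fulton, R. MacPherson, *Categorical framework for the study of singular spaces*, Mem. Amer. Math. Soc. 31 (1981), no. 243.

[Ho] R. D. Holkar, *Topological construction of C\*-correspondences for groupoid C\*-algebras*, J. Operator Theory 77 (2017), 217–241.

[KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[LM] X. Li, A. Miller, *Discretisation and independent resolutions of ample groupoids*, arXiv:2606.21761.

[Me] R. Meyer, *Groupoid models for relative Cuntz–Pimsner algebras of groupoid correspondences*, arXiv:2506.19569.

[M1] A. Miller, *Ample groupoid homology and étale correspondences*, J. Noncommut. Geom. 19 (2025), 657–677.

[M2] A. Miller, *Isomorphisms in K-theory from isomorphisms in groupoid homology theories*, arXiv:2401.17240.

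[MS] A. Miller, B. Steinberg, *Homology and K-theory for self-similar actions of groups and groupoids*, arXiv:2409.02359.

[P] M. Pimsner, *A class of C\*-algebras generalizing both Cuntz–Krieger algebras and crossed products by $\mathbb Z$*, Fields Inst. Commun. 12 (1997), 189–212.

[S1] B. Steinberg, *Modules over étale groupoid algebras as sheaves*, J. Aust. Math. Soc. 97 (2014), 418–429.

[S2] B. Steinberg, *Partial actions of free groups and groupoid homology*, arXiv:2602.15170.
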